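# Speed Limit and Optimal Bunching for Sequential Synchronisation in Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast small errors can be removed from a one-way chain of identical two-dimensional maps with an ergodic chaotic driver. For monotone coupling functions we obtain the exact delay per unit of a uniform chain, and prove that bunching always beats the best uniform coupling. We then derive a speed limit that holds for every choice of the coupling coefficients. Coefficients placed at Chebyshev points attain it asymptotically at weak dissipation $\gamma$. For maps of constant slope and Lyapunov exponent $\lambda$, the optimal delay is asymptotic to $\lambda/\gamma$, whereas uniform coupling needs order $\gamma^{-1}\ln(1/\gamma)$. The gain from bunching is therefore unbounded.

**PACS.** 05.45.Xt, 05.45.-a

## 1 Introduction

Arrays in which each unit listens only to its predecessor model open flows, relay lines and feed-forward networks. They synchronise one unit after another, as seen in chains of chaotic circuits [2], so the time to synchronise matters as much as stability. Ambika and Ambika [1] studied this time numerically for Gumowski–Mira maps. They found that the delay between successive units saturates. They also found that raising the coupling coefficient in steps along the chain, which they called *bunching*, shortens the total time by 4–6%. They expected similar behaviour for other units.

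The usual tool for a uniform chain is the velocity-dependent Lyapunov exponent [3], obtained by a Legendre transform in the chronotopic approach [4]. For scalar maps it is explicit, and it predicts resynchronisation speeds well [5,6].

Network design has mostly relied on the master stability function [7]. By that criterion the optimal networks have all nonzero Laplacian eigenvalues equal, and the uniform chain is one of them, although its transient is long [8]. Recent work shortens the transient within this class by reducing the Jordan blocks [9]. Heterogeneity is known to improve asymptotic stability in other settings [10,11], and there are lower bounds on disturbance amplification in heterogeneous time-invariant strings [12]. To our knowledge, none of this work identifies the fastest couplings for a chain, or shows when uniform coupling fails to be fastest.

In this paper we keep the chain fixed and optimise over all its coupling coefficients. For monotone coupling functions we prove three results.

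1. The response time per unit of a uniform chain has an explicit limit. The formula has the form anticipated in [3,4], and is proved here for noncommuting Jacobians.
2. For every ergodic driver and every level of dissipation that permits synchronisation, bunching is strictly faster than the best uniform coupling.
3. Every choice of couplings obeys a speed limit, which is asymptotically sharp for two classes of weakly dissipative units. In one class the gain over uniform coupling is unbounded. In the other it equals the order of the minimum of the master stability function.

Chebyshev points and Green functions are classical tools for matrix iterations [13], and staggering a cascade is an old idea in amplifier design [14]. We borrow both. The lower bound, which must cover every choice of couplings along a chaotic orbit, is our main technical step.

Section 2 introduces the unit and its master stability function. Section 3 treats the vertical array briefly. Section 4 contains the results for the horizontal array, and Section 5 discusses their scope.

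## 2 Basic Dynamical Unit and Master Stability Function

Unit $0$ is the free driver. In the horizontal array, unit $i=1,\dots,N$ obeys

$$
\begin{aligned}
X^i(n+1)&=g(Y^i(n))+f(X^i(n))+\epsilon_i\left[h(X^{i-1}(n))-h(X^i(n))\right],\\
Y^i(n+1)&=-X^i(n)+f(X^i(n+1)).
\end{aligned}\tag{1}
$$

The model of [1] has $g(Y)=Y+a(1-bY^2)Y$, $f(X)=\mu X+2(1-\mu)X^2/(1+X^2)$ and $h=f$.

Linearise about the driver's orbit, write $\xi_i=\delta X^i$, and eliminate $\delta Y^i(n)=f'(X^0(n))\xi_i(n)-\xi_i(n-1)$. This gives

$$
\xi_i(n+1)=c_n\xi_i(n)-d_n\xi_i(n-1)+\epsilon_ih_n\left[\xi_{i-1}(n)-\xi_i(n)\right],\qquad \xi_0=0,\tag{2}
$$

with $d_n=g'(Y^0(n))$, $c_n=(1+d_n)f'(X^0(n))$ and $h_n=h'(X^0(n))$. Orientation-preserving Hénon maps and dissipative standard maps lead to the same form.

From now on we use only (2). We assume that $(c_n,d_n,h_n)_{n\in\mathbb Z}$ is bounded, stationary and ergodic, with $\inf d_n>0$ and dissipation rate
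$$\gamma=-\tfrac12\langle\ln d_n\rangle>0 .$$
Statements about trajectories hold almost surely. We call the coupling **monotone** if $\inf h_n>0$. This includes linear diffusive coupling of any such unit. It also includes the coupling of [1] for $0.57\le\mu\le1$, since then $f'\ge\mu-\frac{3\sqrt3}{4}(1-\mu)>0$.

For complex $z$ put
$$
A_n(z)=\begin{pmatrix}c_n-zh_n&-d_n\\1&0\end{pmatrix},\qquad M_t(z)=A_{t-1}(z)\cdots A_0(z).
$$
The master stability function is
$$\Lambda(z)=\inf_t t^{-1}\langle\ln\|M_t(z)\|\rangle .$$
For each $z$ it is the almost sure growth rate of $M_t(z)$. We assume that $\lambda=\Lambda(0)>0$ and that $\Lambda(\epsilon)<0$ for some real $\epsilon$.

The function $\Lambda$ is a decreasing limit of subharmonic functions along $t=2^k$, so it is subharmonic and upper semicontinuous [15,16]. It satisfies $\Lambda(\bar z)=\Lambda(z)$, and $\Lambda(z)\le\ln|z|+O(1)$ at infinity. Since $\det M_t=d_0\cdots d_{t-1}$, we have $\Lambda\ge-\gamma$.

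We need a uniform growth estimate. If $\psi$ is continuous on a compact set $K$ and $\Lambda<\psi$ there, then
$$
\|M_t(z)\|\le e^{t\psi(z)}\quad\text{on $K$ for all large }t.\tag{3}
$$
To see this, fix $z_0\in K$ and choose $k$ with $k^{-1}\langle\ln\|M_k(z_0)\|\rangle<\psi(z_0)$. By continuity, $k^{-1}\langle\ln\sup_D\|M_k\|\rangle<\inf_{D\cap K}\psi$ for a small rational disc $D\ni z_0$. Apply Kingman's subadditive ergodic theorem to $\ln\sup_D\|M_t\|$, and cover $K$ by finitely many such discs.

For monotone coupling define
$$(H\xi)(n)=\big[c_n\xi(n)-d_n\xi(n-1)-\xi(n+1)\big]/h_n .$$
With the weights $w_n=(d_1\cdots d_n/h_n)^{1/2}$, we have $H=wJw^{-1}$. Here $J$ is the bounded self-adjoint Jacobi matrix with
$$J_{nn}=c_n/h_n,\qquad J_{n,n-1}=-\sqrt{d_n/(h_nh_{n-1})}.$$
The Thouless formula for ergodic Jacobi matrices [16] then gives, for all complex $z$,
$$
\Lambda(z)=\langle\ln h_n\rangle+\int\ln|z-x|\,d\nu(x).\tag{4}
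$$
The density of states $\nu$ is a probability measure on the spectrum of $J$. It has no atoms, because $\Lambda\ge-\gamma$.

## 3 Simultaneous Synchronisation in a Vertical Array

Let $\Phi_t$ be the propagator of the errors of the whole array, in the maximum norm, and fix a tolerance $0<\delta<1$. The **response time** $\tau_N$ is the least $\tau$ such that $\|\Phi_t\|\le\delta$ for all $t\ge\tau$.

In the vertical array every unit is coupled directly to the driver, so $\Phi_t$ is block diagonal with blocks $M_t(\epsilon_i)$. The response time is that of the slowest unit. It does not depend on $N$ for equal couplings, and mixing different couplings cannot improve on the best of them.

The fastest decay can sometimes be found explicitly. If $h=f$ and $d_n\equiv d$, then at $\epsilon=1+d$ the matrix $A_n$ has zero trace and $M_2=-d\,\mathbb 1$. Hence $\Lambda(1+d)=-\gamma$, the smallest possible value. In [1] one has $d_n=1+O(a)$ with $a=0.008$, which is consistent with the optimum near $\epsilon=2$ reported there.

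The horizontal array has the same diagonal blocks, so bunching cannot improve its asymptotic decay rate either. The gains below come entirely from the transient.

## 4 Sequential Synchronisation in a Horizontal Array

A **profile** is a choice of real couplings $\epsilon_1,\dots,\epsilon_N$ for each $N$, independent of the driver's initial point. Its delay per unit is measured by
$$T^-=\liminf_{N\to\infty}\tau_N/N,\qquad T^+=\limsup_{N\to\infty}\tau_N/N .$$
If some $\Lambda(\epsilon_i)>0$, then $\tau_N=\infty$. We may therefore restrict the couplings to the stable set $S=\{\epsilon\in\mathbb R:\Lambda(\epsilon)\le0\}$.

Let $L$ be the bidiagonal matrix with $L_{ii}=\epsilon_i$ and $L_{i,i-1}=-\epsilon_i$. Equation (2) says that $\Phi_t=M_t(L)$. Inverting $z-L$ gives Opitz's formula [17] for the blocks with $i\ge j$:
$$
\Phi_t^{ij}=\frac1{2\pi\mathrm i}\oint\frac{M_t(z)}{z-\epsilon_j}\prod_{k=j+1}^{i}\frac{\epsilon_k}{\epsilon_k-z}\,dz ,\tag{5}
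$$
where the contour encloses the couplings.

**Lemma.** *Let a circle or ellipse $\mathcal C$ enclose all couplings of a profile, at a distance bounded below. Let $W\ge0$ be continuous on $\mathcal C$, with*
$$\sum_{k=j+1}^i\ln\Big|\frac{\epsilon_k}{z-\epsilon_k}\Big|\le NW(z)+O(1)$$
*uniformly in $j\le i\le N$ and $z\in\mathcal C$. If $T>0$ and $T\Lambda+W<0$ on $\mathcal C$, then $T^+\le T$.*

*Proof.* By upper semicontinuity, $\Lambda<-W/T-\eta$ on $\mathcal C$ for some $\eta>0$. By (3) and (5), every block is $O(e^{-\eta t})$ for $t\ge TN$. Thus $\|\Phi_t\|=O(Ne^{-\eta t})\le\delta$ for all such $t$ when $N$ is large. ∎

### 4.1 The delay for uniform coupling

Let all couplings equal $\epsilon\ne0$, and define
$$
m(s)=\max_{|u|=e^s}\Lambda\big(\epsilon(1+u)\big).
$$
Subharmonicity makes $m$ convex and nondecreasing, with $m(-\infty)=\Lambda(\epsilon)$. Also $m(0)\ge\lambda>0$. When $\Lambda(\epsilon)<0$, set
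$$
T(\epsilon)=\min\{\,s/m(s):\ s<0,\ m(s)<0\,\}.\tag{6}
$$
The minimum exists because the ratio diverges at both ends of its range. Let $s_*$ be the largest minimiser, and call $|u|=e^{s_*}$ the *critical circle*. When $\Lambda(\epsilon)\ge0$, set $T(\epsilon)=\infty$.

We say that $\epsilon$ has the **single-peak property** if $m$ is differentiable at $s_*$ and $\Lambda$ has only one maximiser on the critical circle, up to complex conjugation.

**Theorem 1.** *If $\Lambda(\epsilon)<0$, then $1/m'_+(s_*)\le T^-\le T^+\le T(\epsilon)$. If $m$ is differentiable at $s_*$, then*
$$\tau_N/N\to T(\epsilon).$$
*For monotone coupling this limit holds for every $\epsilon$, and every $\epsilon$ with $\Lambda(\epsilon)<0$ has the single-peak property.*

*Proof.* The upper bound is the Lemma on the critical circle, with $W=-s_*$.

For the lower bound, expand $M_t(\epsilon(1+u))=\sum_{k=0}^tC_k(t)u^k$. By (5), $\Phi_t^{k+1,1}=(-1)^kC_k(t)$ for $k<N$. Put
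$$\phi_t(s)=t^{-1}\max_k\big[\ln\|C_k(t)\|+ks\big].$$
Cauchy's estimate and the triangle inequality give
$$e^{t\phi_t(s)}\le\max_{|u|=e^s}\|M_t\|\le(t+1)e^{t\phi_t(s)}.$$
By (3), together with convergence at a maximiser of $\Lambda$, we get $\phi_t(s)\to m(s)$ for rational $s$. Convexity extends this to all $s$.

Let $m$ be differentiable at some $s<0$, and let $k_t$ be a maximising index in $\phi_t(s)$. Since $k_t/t$ is a subgradient of $\phi_t$ at $s$,
$$k_t/t\to m'(s),\qquad t^{-1}\ln\|C_{k_t}(t)\|\to m(s)-sm'(s).$$
Suppose the second limit is positive. Take $t=\lfloor TN\rfloor$ with $T<1/m'(s)$. Then $k_t<N$ for large $N$, and a block of $\Phi_t$ is exponentially large. We have shown that
$$
m(s)-sm'(s)>0\quad\Longrightarrow\quad T^-\ge1/m'(s).\tag{7}
$$

Put $v=1/T(\epsilon)$. By (6), $m(s)\ge vs$ for $s<0$, with equality at $s_*$ and strict inequality on $(s_*,0)$. Convexity gives $m'(s)\ge v$ at differentiability points of that interval. So $m(s)-sm'(s)\ge m(s)-sv>0$ there, and (7) applies. Letting $s\downarrow s_*$ proves the lower bound. If $m'(s_*)$ exists it equals $v$, and the two bounds agree.

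Now let the coupling be monotone. With $y=(x-\epsilon)/\epsilon$, formula (4) reads
$$
\Lambda(\epsilon(1+u))=\text{const}+\tfrac12\int\ln\big(|u|^2-2y\operatorname{Re}u+y^2\big)\,d\nu(x).
$$
This is jointly concave in $(\operatorname{Re}u,|u|^2)$, which ranges over a convex set. For fixed $|u|$ it is strictly concave in $\operatorname{Re}u$, since $\nu$ has no atoms. Each circle therefore has one maximiser up to conjugation.

Maximising a jointly concave function over one variable preserves concavity in the other. So $m$ is concave as a function of $e^{2s}$, which gives $m'_+\le m'_-$. It is also convex in $s$, which gives $m'_-\le m'_+$. Hence $m$ is continuously differentiable.

Finally, if $\Lambda(\epsilon)=0$, then $m\ge0$ and $m'$ takes arbitrarily small positive values on $s<0$. Thus (7) gives $T^-=\infty$. If $\Lambda(\epsilon)>0$, then $\tau_N=\infty$. ∎

### 4.2 Bunching beats the best uniform coupling

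Fix real numbers $x_1,\dots,x_q$ with mean zero and mean square $\sigma^2>0$. Divide the units into $q$ bunches of equal size, up to rounding, and give bunch $l$ the coupling $\epsilon(1+\theta x_l)$. The bunches may be contiguous or interleaved, in any order. Equally spaced $x_l$ give a staircase of the kind used in [1].

**Theorem 2.** *Suppose that $\epsilon$ has the single-peak property and that no uniform coupling has $T^+<T(\epsilon)$. Then, as $\theta\to0$, the bunched array satisfies*
$$
T^+\le T(\epsilon)-\frac{e^{-2s_*}-1}{2\gamma}\,\sigma^2\theta^2+o(\theta^2).\tag{8}
$$
*For monotone coupling such an $\epsilon$ always exists, so the best uniform coupling is always strictly beaten.*

*Proof.* On the critical circle, the function $\Psi=T(\epsilon)\Lambda-s_*$ is upper semicontinuous and nonpositive. It vanishes only at the peak $u_*$ and at $\bar u_*$. Hence, for continuous $V$ with $V(\bar u)=V(u)$,
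$$
\max(\Psi+\kappa V)\le\kappa V(u_*)+o(\kappa)\qquad(\kappa\downarrow0).\tag{9}
$$

A unit with coupling $\epsilon(1+x)$ contributes to the sum in the Lemma the term
$$
\ln\Big|\frac{1+x}{u-x}\Big|=-s_*+x\operatorname{Re}\Big(1+\frac1u\Big)+\frac{x^2}2\operatorname{Re}\Big(\frac1{u^2}-1\Big)+O(x^3).\tag{10}
$$
For small $x$ this is positive. The sum over any part of the chain is then at most the sum over the whole chain, so we may take for $W$ the average of (10) over the units.

If $\max[T(\epsilon)\Lambda+W]=-\Delta$ with $\Delta>0$ small, then $\Lambda\ge-\gamma$ and the Lemma give
$$T^+\le T(\epsilon)-\Delta/\gamma.\tag{11}$$

First give every unit the same small shift $x$. If $\operatorname{Re}(1+1/u_*)\neq0$, then (9)–(11) show that one sign of $x$ yields a faster uniform chain. This contradicts the hypothesis, so $\operatorname{Re}(1/u_*)=-1$. It follows that
$$
\operatorname{Re}\Big(\frac1{u_*^2}-1\Big)=2\Big(\operatorname{Re}\frac1{u_*}\Big)^2-\frac1{|u_*|^2}-1=1-e^{-2s_*}<0 .
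$$
For the bunched profile, the linear term in (10) averages to zero. Equations (9)–(11), with $\kappa=\sigma^2\theta^2/2$, now give (8).

It remains to show that $T(\epsilon)$ attains its infimum for monotone coupling. Write $m(\epsilon,s)$ to display both variables. It is the maximum of $\Lambda$ over a closed disc. Continuity in $s$ and inclusion of discs make it jointly continuous for $\epsilon\neq0$.

Take a minimising sequence $(\epsilon_k,s_k)$ for the ratio in (6). The $s_k$ are bounded because $m\ge-\gamma$, and the $\epsilon_k$ are bounded by (4). Suppose $\epsilon_k\to0$ along a subsequence. Then $\Lambda<0$ on a fixed fraction of the disc $|z|\le2|\epsilon_k|$, while $\Lambda\le\lambda+o(1)$ on all of it. Its mean over the disc would fall below $\lambda=\Lambda(0)$, contradicting subharmonicity.

So there is a limit point $(\epsilon,s)$ with $\epsilon\ne0$ and $m(\epsilon,s)\le0$. We have $s<0$ because $m(\epsilon,0)>0$, and $m(\epsilon,s)<0$ because the ratio stays bounded. This point attains the infimum. ∎

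### 4.3 The speed limit for arbitrary couplings

For $I=[\alpha,\beta]$ with $0<\alpha<\beta$, let $G_I$ be the Green function of $\mathbb C\setminus I$ with pole at infinity [15]. In particular,
$$G_I(0)=\operatorname{arccosh}\frac{\beta+\alpha}{\beta-\alpha}.$$

**Theorem 3.**

*(a) Let the coupling be monotone, and let $R$ be the length of an interval containing $I$ and the spectrum of $J$. For every profile with values in $I$ and every odd positive integer $r$,*
$$
T^-\ge\frac1\gamma\left[G_I(0)-\pi\sqrt{\frac{2\beta R}{\alpha(\beta-\alpha)r}}\,\right]-2r .\tag{12}
$$

*(b) For any coupling function, suppose $\Lambda\le-\Gamma<0$ on $I$. Repeat periodically along the chain the $\ell$ couplings*
$$
\frac{\alpha+\beta}2+\frac{\beta-\alpha}2\cos\frac{(2k-1)\pi}{2\ell},\qquad k=1,\dots,\ell .
$$
*Then $T^+\le G_I(0)/\Gamma+o(1)$ as $\ell\to\infty$.*

*Proof of (a).* The idea is to recover the motion of a single driven unit from the output of the last unit, using a filter of small norm. It suffices to consider a sequence of $N$ along which $\tau=\tau_N=O(N)$.

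*Step 1: the filter.* Fix $j$, and put $\eta=R/r$ and
$$
D(x)=\frac{\sin(r\arcsin y)}{ry},\qquad y=\frac{x-\epsilon_j}{R}.
$$
Since $r$ is odd, $D$ is a polynomial of degree $r-1$, and $D(\epsilon_j)=1$. On the spectrum of $J$ we have $|D|\le1$ and $|x-\epsilon_j||D|\le\eta$. Therefore
$$Q(x)=\prod_{k\ne j}\big[(x-\epsilon_k)D(x)\big]$$
has degree $(N-1)r$, and the spectral theorem gives
$$
\|Q(J)\|\le\prod_{k\ne j}\big(|\epsilon_j-\epsilon_k|+\eta\big).\tag{13}
$$

*Step 2: recovering one unit.* Start unit 1 with a coordinate vector $e$, and all other units with zero error. Let $\zeta(t;z)$ be the first component of $M_t(z)e$. It satisfies $H\zeta=z\zeta$ for $t\ge0$.

Apply $Q(H)$ to the formula (5) for $\xi_N$. At times $t\ge\deg Q$ this multiplies the integrand by $Q(z)$, and only a simple pole at $\epsilon_j$ remains. Hence, even if couplings are repeated,
$$
\big(Q(H)\xi_N\big)(t)=\pm\,\epsilon_2\cdots\epsilon_N\,\zeta(t;\epsilon_j).\tag{14}
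$$

The determinant of $M_t$ is $e^{-2\gamma t+o(t)}$, independently of $z$. We can therefore choose $e$ and $t\in\{\tau+Nr-1,\tau+Nr\}$ so that
$$|\zeta(t;\epsilon_j)|\ge e^{-\gamma t-o(N)}.$$
For this $t$, the left side of (14) involves only times in $[\tau,\tau+2Nr]$. At those times $|\xi_N|\le\delta$ and $w_n=e^{-\gamma n+o(N)}$. Since $H=wJw^{-1}$, its modulus is at most
$$e^{-\gamma t+\gamma(\tau+2Nr)+o(N)}\,\|Q(J)\| .$$
All the error terms are uniform in $j$ and in the profile. Combining this with (13) and (14) gives
$$
\gamma\Big(\frac{\tau}N+2r\Big)\ge\max_jP(\epsilon_j)-o(1),\qquad
P(x)=\frac1N\sum_{k=1}^N\ln\frac{\epsilon_k}{|x-\epsilon_k|+\eta}.\tag{15}
$$

*Step 3: removing the dependence on the profile.* The function $P$ is convex between neighbouring couplings and decreases away from the outermost ones. Its maximum on $\mathbb R$ is thus attained at a coupling, so $\max_jP(\epsilon_j)\ge\int P\,d\omega$ for every probability measure $\omega$.

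Take the harmonic measure of $I$ seen from $0$,
$$d\omega=\frac{\sqrt{\alpha\beta}\,dx}{\pi x\sqrt{(x-\alpha)(\beta-x)}} .$$
For $y\in I$, the function $\ln|z-y|-G_I(z)$ is harmonic off $I$, including at infinity, and is the harmonic extension of its boundary values $\ln|x-y|$. Evaluating it at $0$ gives
$$\int\ln\frac{y}{|x-y|}\,d\omega(x)=G_I(0).\tag{16}$$

The measure $\omega$ is at most $\sqrt{\beta/\alpha}$ times the arcsine law on $I$. The arcsine law gives an interval of length $2\rho$ mass at most $\sqrt{2\rho/(\beta-\alpha)}$. Consequently
$$
\int\ln\Big(1+\frac\eta{|x-y|}\Big)d\omega(x)
=\int_0^\infty\omega\{|x-y|<\rho\}\frac{\eta\,d\rho}{\rho(\rho+\eta)}
\le\pi\sqrt{\frac{2\beta\eta}{\alpha(\beta-\alpha)}} .
$$
Subtract this from (16), average over $y=\epsilon_k$, and insert the result in (15). This proves (12).

*Proof of (b).* The function $\Lambda-G_I$ is subharmonic off $I$ and bounded above at infinity. The maximum principle gives $\Lambda\le G_I-\Gamma$.

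Use the ellipse $G_I=\vartheta$ as contour, with $0<\vartheta<\min(\Gamma,G_I(0))$. Over one period, the product of the factors $|\epsilon_k/(z-\epsilon_k)|$ is the modulus of the ratio of the values at $0$ and $z$ of the Chebyshev polynomial of $I$. It is at most $\cosh(\ell G_I(0))/\sinh(\ell\vartheta)$, which exceeds one. Incomplete periods contribute a bounded factor, so the Lemma gives
$$
T^+\le\frac1{\ell(\Gamma-\vartheta)}\ln\frac{\cosh(\ell G_I(0))}{\sinh(\ell\vartheta)} .
$$
Let $\ell\to\infty$ and then $\vartheta\to0$. ∎

### 4.4 The optimum at weak dissipation

For monotone coupling, let $T_{\rm u}=\min_\epsilon T(\epsilon)$ be the best uniform delay. Let $T_{\rm opt}$ be the infimum of $T^+$ over all profiles. Theorem 2 says that $T_{\rm opt}<T_{\rm u}$. We now find the size of the gap.

Consider first constant coefficients, $c_n=c>2$, $d_n=d<1$ and $h_n=1$. These arise for the chaotic dissipative sawtooth map
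$$V(n+1)=d\,V(n)+(c-1-d)\,\mathrm{saw}\,X(n),\qquad X(n+1)=X(n)+V(n+1)\bmod 1,$$
where $\mathrm{saw}$ has period one and slope one, and the phase difference is fed linearly into $V$.

**Corollary 1.** *For fixed $c$, as $\gamma\to0$,*
$$
\frac\lambda\gamma-O(\gamma^{-2/3})\le T_{\rm opt}\le\frac\lambda\gamma+1,
\qquad
T_{\rm u}\ge\frac1\gamma\ln\frac{c-1-d}{1-d}.
$$
*The upper bound on $T_{\rm opt}$ and the lower bound on $T_{\rm u}$ hold for every $d\in(0,1)$. In particular, $T_{\rm u}/T_{\rm opt}\ge(1-o(1))\ln(1/\gamma)/\lambda\to\infty$.*

*Proof.* The characteristic equation of $A_n(z)$ gives $\Lambda=G_{I_0}-\gamma$, with $I_0=[c-2\sqrt d,\,c+2\sqrt d]$. So $G_{I_0}(0)=\lambda+\gamma$, and Theorem 3(b) gives the upper bound.

The stable set is $S=[c-1-d,\,c+1+d]$. Since $1+d=2\sqrt d\cosh\gamma$, we have $G_S(0)=\lambda+O(\gamma)$. Theorem 3(a), with $r$ of order $\gamma^{-2/3}$, gives the lower bound.

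The region $\Lambda<0$ is an ellipse with semi-minor axis $2\sqrt d\sinh\gamma=1-d$. Thus $m(s)<0$ requires $\epsilon e^s<1-d$ and $\epsilon>c-1-d$. Insert these inequalities and $m\ge-\gamma$ in (6). ∎

For example, substituting $c=3$ and $d=0.99$ gives $T_{\rm opt}<193$ and $T_{\rm u}>918$ iterations per unit.

When the slope fluctuates, $\Lambda$ may have an isolated minimum. The order of that minimum then fixes the gain.

**Corollary 2.** *Consider a family of monotone systems with $\gamma\to0$, whose coefficients are uniformly bounded, with $d_n$ and $h_n$ uniformly bounded away from zero. Suppose there are $\epsilon_0>0$ and $p>1$ such that, uniformly on each bounded real interval and for some constant $C$,*
$$
C^{-1}|x-\epsilon_0|^p-o(\gamma)\le\Lambda(x)+\gamma\le C|x-\epsilon_0|^p+o(\gamma).
$$
*Then*
$$
T_{\rm u}\sim\frac{\ln(1/\gamma)}{\gamma},\qquad T_{\rm opt}\sim\frac{\ln(1/\gamma)}{p\gamma}.
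$$

*Proof.* By (4), the nonnegative function $\Lambda+\gamma$ is the Poisson integral of its values on the real axis. Those values equal $\ln|x|+O(1)$ for large $|x|$, uniformly in the family. The distant part of the Poisson integral therefore gives
$$\Lambda(x+\mathrm iy)+\gamma\ge C_1\min(|y|,1)\qquad\text{for bounded }x,$$
with $C_1>0$. Next, split the integral at distance $2|z-\epsilon_0|$ from $\epsilon_0$. Because $p>1$, this gives
$$\Lambda(z)+\gamma\le C_2|z-\epsilon_0|+o(\gamma)\qquad\text{for }|z-\epsilon_0|\le1 .$$

By hypothesis, $S$ lies within $O(\gamma^{1/p})$ of $\epsilon_0$. The first estimate shows that $m(s)<0$ forces $e^s=O(\gamma)$, so $\gamma T_{\rm u}\ge\ln(1/\gamma)-O(1)$. The second, with $\epsilon=\epsilon_0$ and $e^s=\gamma/\ln(1/\gamma)$, gives $m(s)=-\gamma(1-o(1))$. This yields the matching upper bound on $T_{\rm u}$.

Now apply Theorem 3(a) to an interval of length of order $\gamma^{1/p}$ containing $S$, with $r$ of order $1/\gamma$. It gives
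$$\gamma T_{\rm opt}\ge p^{-1}\ln(1/\gamma)-O(1).$$
Finally, apply Theorem 3(b) to the interval $|x-\epsilon_0|\le[\gamma/\ln(1/\gamma)]^{1/p}$. There $\Gamma=\gamma(1-o(1))$ and $G_I(0)\sim p^{-1}\ln(1/\gamma)$, which gives the matching upper bound. ∎

For $h=f$ and constant $d$, the single-unit equation near $\epsilon=1+d$ is a Schrödinger equation with weak disorder. The usual weak-disorder law for independent random slopes is quadratic [18]. In that case $p=2$, and optimal bunching halves the response time.

## 5 Conclusion

For monotone coupling, the sequential synchronisation and bunching observed in [1] are general properties of the linearised chain. The delay per unit is given by (6), and the best uniform coupling can always be improved. At weak dissipation, Corollaries 1 and 2 identify the optimal delay to leading order, and Chebyshev profiles attain it. Equal Laplacian eigenvalues, although optimal for asymptotic stability, are therefore never optimal for the response time of these long chains.

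Two limits of scope should be stated.

First, the theorems concern the variational equation, as is usual in master stability theory. For a $C^2$ unit, an initial mismatch of size $\eta$ produces nonlinear corrections $O(e^{Ct}\eta^2)$. The results thus describe the nonlinear array over times $O(N)$ when $\eta$ is exponentially small in $N$. They do not cover capture from mismatches of order one.

Second, at the value $\mu=-0.23$ simulated in [1], the slope $f'$ changes sign. There the two-sided bound of Theorem 1 and Theorem 3(b) still apply under the assumptions of Section 2. The exact delay and Theorem 2 require the single-peak property, which we have not verified at that parameter, and we do not claim Theorem 3(a) for it.
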